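\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ne}{\mathsf{ne}}
\newcommand{\Nf}{\mathsf{nf}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\hhf}{$hohh$}

\title{Deciding Higher-Order Unification\\
for Patterns with Invertible Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Systems such as Twelf and $\lambda$Prolog depend on higher-order
unification, which is undecidable. Their implementations therefore
concentrate on Miller's patterns, where an unknown is applied to distinct
bound variables and the application can be undone. We consider whether the
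ability to undo the application is by itself enough for decidability. We
show that unification is decidable, at all orders, when the arguments of
each unknown contain no unknowns, are not abstractions up to
$\eta$-conversion, and induce an injective substitution. This class properly
contains the deterministic patterns of Yokoyama, Hu and Takeichi, for which
Niederhauser and Middeldorp left decidability open. A problem in the class
may have infinitely many incomparable unifiers, but we compute a finite
description of all of them, using exponents constrained in Presburger
arithmetic. The problem is NP-hard, and it becomes undecidable if any one of
the three conditions is removed.
\end{abstract}

\section{Introduction}

Formal systems that involve binding are conveniently specified using typed
$\lambda$-terms, and such specifications can be run as logic programs. Twelf
\cite{twelf} does this for the dependently typed calculus LF \cite{lf}, and
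$\lambda$Prolog does it for the logic of higher-order hereditary Harrop
(\hhf) formulas \cite{uniform}. Snow, Baelde and Nadathur \cite{sbn} showed
that the first kind of program can be executed by translating it into the
second. With either approach, each step of a computation unifies a goal with
the head of a clause. Unification of $\lambda$-terms is undecidable already
at second order \cite{goldfarb}, so an interpreter cannot in general tell
whether a single step is possible.

The standard remedy is Miller's class of \emph{patterns}
\cite{miller91}, in which an unknown may be applied only to distinct bound
variables. Such an application is invertible: the value of $X$ can be read
off from that of $X\,x\,y$. Invertibility is also the property that Snow,
Baelde and Nadathur single out to explain when their translation may omit a
type check. Many other applications have it. Examples are $P\,(s\,n)$ in an
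induction step, $P\,(\mathit{inl}\,x)$ in a rule for case analysis, and
$E\,(\mathit{fst}\,x)\,(\mathit{snd}\,x)$ in a program transformation. It is
natural to ask whether unification remains decidable when all such
applications are admitted.

Partial answers are known. Yokoyama, Hu and Takeichi \cite{yht} introduced
\emph{deterministic patterns}. Here each argument contains a bound variable
and no unknown, is not an abstraction up to $\eta$-conversion, and is not a
subterm of another argument. They showed that matching against these
patterns has at most one solution. Libal and Miller \cite{fcu} obtained
decidability and most general unifiers for a similar class by adding a
\emph{global} restriction: no argument of one occurrence of an unknown may
be a proper subterm of an argument of another occurrence. This excludes the
use of $P\,n$ together with $P\,(s\,n)$. Niederhauser and Middeldorp
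\cite{nm} recently removed the global restriction and gave a sound and
complete unification procedure for deterministic patterns. Their procedure
need not terminate, since minimal complete sets of unifiers can be infinite,
and they left open whether unifiability is decidable.

We prove that it is, for a larger class that we call \emph{injective
patterns}. The subterm condition is replaced there by the requirement that
the application be injective. No restriction is placed on the order of the
unknowns, on the number of their occurrences, or on the signature. The main
observation concerns an unknown that depends cyclically on itself. Its value
is obtained from one of finitely many seeds by iterating a fixed
transformation that acts near the leaves of a term. We show that such an
iteration can be replaced by the iteration of an ordinary substitution, and
that equations between the iterates are expressible in Presburger
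arithmetic. This yields a decision procedure and also a finite description
of all solutions.

The next section defines injective patterns. Section~\ref{sec:reduce}
reduces a problem to its cyclic part. Section~\ref{sec:iterate} studies the
iterations just mentioned, and Section~\ref{sec:solve} uses them to prove
the main theorem and applies it to proof search. Section~\ref{sec:limits}
shows that none of the defining conditions can be dropped. We close with a
discussion of related work and of what remains open.

\section{A Class of Terms with Invertible Arguments}
\label{sec:class}

We work with simply typed $\lambda$-terms modulo $\beta\eta$-conversion and
keep them in $\eta$-long $\beta$-normal form. There are infinitely many
constants of each type. A \emph{problem} is a finite set of equations
between terms of equal types, and its free variables are its
\emph{unknowns}. A \emph{solution} is an assignment of closed terms to the
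unknowns that makes all equations true. The variables left in a unifier can
be replaced by new constants, so a problem is unifiable exactly when it has
a solution.

\begin{definition}
A term is an \emph{injective pattern} if each of its subterms
$X\,t_1\ldots t_n$ of atomic type, where $X$ is an unknown, satisfies the
following conditions.
\begin{enumerate}
\item[(I1)] No unknown occurs in $t_1,\ldots,t_n$.
\item[(I2)] Each $t_i$ is \emph{neutral}, that is, $\eta$-equal to a term
$h\,s_1\ldots s_k$ where $k\geq0$ and $h$ is a constant or a variable.
\item[(I3)] If $M$ and $M'$ are closed and
$M\,t_1\ldots t_n=M'\,t_1\ldots t_n$, then $M=M'$.
\end{enumerate}
\end{definition}

Condition (I2) is automatic for arguments of atomic type. We shall see that,
given the other two conditions, (I3) says that no argument can be built from
the remaining arguments and constants. It is therefore easy to test, and
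every deterministic pattern satisfies it. For example, if $x$ and $y$ are
bound, then $X\,x\,(g\,x\,y)$ is injective although it is not deterministic.
The terms $X\,x\,x$ and $X\,x\,(f\,x)$ are not injective. Our running
example is
\begin{equation}\label{eq:example}
\lambda x.\,X\,(f\,x)\ \doteq\ \lambda x.\,f\,(X\,x).
\end{equation}
Suppose that $X=\lambda z.\,f^k\,b$, where $b$ does not begin with $f$. The
equation then requires $b[f\,z/z]=f\,b$, which holds only for $b=z$. The
solutions are thus the terms $\lambda z.\,f^k\,z$, and none is an instance
of another.

It will be useful to represent terms as many-sorted first-order trees. For
each type $A$ there are sorts $\Ne(A)$ and $\Nf(A)$, for neutral and for
long normal terms, and these are identified when $A$ is atomic. The
\emph{constructors} are the constants of type $A$ and the de Bruijn indices
$0_A,1_A,\ldots$, all of sort $\Ne(A)$, together with
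\[
\app_{A,B}:\Ne(A\to B)\times\Nf(A)\to\Ne(B),\qquad
\lam_{A,B}:\Nf(B)\to\Nf(A\to B).
\]
A \emph{context} $\Gamma$ is a finite set of sorted \emph{names}, and
$T(\Gamma)$ is the set of well-sorted trees built from these names and the
constructors. A free variable of type $A$ is represented by a name of sort
$\Ne(A)$. A tree is \emph{proper} if every index $i_A$ in it points to a
node $\lam_{A,B}$ of that tree. When all names have neutral sorts, the
proper trees of sort $\Nf(A)$ are the long normal terms of type $A$.

An occurrence of an index $i$ below exactly $d$ $\lam$-nodes \emph{dangles
by} $i-d$ if $i\geq d$. For a name $y$ of sort $\Ne(A)$, the tree
$\open^y_b(w)$ is obtained by putting $y$ for each index of type $A$ in $w$
that dangles by $b$. For $y\notin\Gamma$, the map
$\lam_{A,B}(w)\mapsto\open^y_0(w)$ is a bijection from the proper trees of
sort $\Nf(A\to B)$ over $\Gamma$ to the proper trees of sort $\Nf(B)$ over
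$\Gamma\cup\{y\}$.

\begin{definition}
A sort-preserving map $\Psi:T(\Delta)\to T(\Gamma)$ is \emph{local} if there
is a finite set $E$ of proper trees, containing $\Delta$, such that
$\Psi(e)$ is proper for all $e\in E$ and
\[
\Psi(c(w_1,\ldots,w_n))=c(\Psi(w_1),\ldots,\Psi(w_n))
\quad\text{whenever } c(w_1,\ldots,w_n)\notin E.
\]
We call $E$ an \emph{exceptional set} for $\Psi$. A \emph{substitution} is a
local map with exceptional set $\Delta$, and an \emph{embedding} is an
injective substitution.
\end{definition}

A local map is presented by its values on $E$. It acts on a tree by
replacing disjoint proper subtrees with proper trees. Hence $\Psi(w)$ is
proper if and only if $w$ is, and the two trees have the same dangling
indices. We write substitutions after their arguments, so that $wst$ means
$(ws)t$. Substituting neutral terms for variables creates no redex, so this
operation on trees agrees with substitution in the $\lambda$-calculus.

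\begin{lemma}\label{lem:embed}
Let $s:T(\Delta)\to T(\Gamma)$ and $t:T(\Delta')\to T(\Gamma)$ be
substitutions.
\begin{enumerate}
\item $s$ is an embedding if and only if there are no $z\in\Delta$ and
$w\neq z$ with $zs=ws$.
\item If $s$ is an embedding, one can compute a local map $s^-$ such that
$s^-(ws)=w$ for all $w$. In particular, membership in the image of $s$ is
decidable.
\item If $s$ and $t$ are embeddings, one can compute a context $\Theta$ and
embeddings $p:T(\Theta)\to T(\Delta)$ and $q:T(\Theta)\to T(\Delta')$ such
that $us=vt$ holds if and only if $u=wp$ and $v=wq$ for some $w$.
\item If $\Delta=\Delta'$, then $ws=wt$ if and only if $zs=zt$ for every
name $z$ in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $u\neq v$ and $us=vs$, and take a topmost position at which
$u$ and $v$ have different symbols. These cannot both be constructors, so
the two subtrees at this position provide $z$ and $w$. The converse is
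immediate.

(2) Take the exceptional set $\Gamma\cup\{zs\mid z\in\Delta\}$. Send $zs$ to
$z$, and send each remaining name to a fixed proper tree of its sort that
contains no names. If $w$ is not a name, then $ws$ is not exceptional, by
(1). Thus $s^-(ws)=w$ follows by induction on $w$. A tree $v$ lies in the
image of $s$ if and only if $s^-(v)\,s=v$.

(3) Let $G$ consist of those trees $zs$ ($z\in\Delta$) and $z't$
($z'\in\Delta'$) that lie in both images. Every tree $us=vt$ is built by
constructors from members of $G$. Indeed, it belongs to $G$ if $u$ or $v$ is
a name, and otherwise $u$ and $v$ have the same root and we use induction.
As long as some member of $G$ can be built from the other members, remove
it. Index the remaining members by a new context $\Theta$. By (1) this
defines an embedding $e$, and its image is the intersection of the images of
$s$ and $t$. Put $xp=s^-(xe)$ and $xq=t^-(xe)$ for $x\in\Theta$. Then
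$ps=e=qt$, so $p$ and $q$ are embeddings and $wps=wqt$ for all $w$.
Conversely, if $us=vt$, then this tree is some $we$, and injectivity gives
$u=wp$ and $v=wq$.

(4) This is an induction on $w$.
\end{proof}

A tree $w$ as in part (1) is proper, and by a comparison of sizes it does
not contain $z$. If the substitution defined by a list of neutral arguments
identifies $z$ and $w$, then passing these two terms to a constant produces
a violation of (I3). Conversely, a violation of (I3) is a failure of
injectivity. Thus (I3) holds exactly when the arguments define an embedding,
and part (1) is the test promised above.

\section{From Unification Problems to Cyclic Systems}
\label{sec:reduce}

Huet's procedure \cite{huet} solves an equation between a flexible and a
rigid term by choosing between projection and imitation. Niederhauser and
Middeldorp \cite{nm} combine these steps with most general solutions of
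equations between flexible terms. Parts (3) and (4) of Lemma~\ref{lem:embed}
extend those solutions to our setting; they are the pullbacks and equalizers
familiar from ordinary patterns \cite{va}. On \eqref{eq:example}, however,
imitation reproduces the problem forever. We shall therefore use it only
where it reduces the number of rigid nodes, and treat what remains by other
means.

From now on an unknown $X$ has a sort and a context $\Delta_X$ of
parameters, and its values are the proper trees of that sort in
$T(\Delta_X)$. An unknown of type $A_1\to\cdots\to A_n\to a$, with $a$
atomic, has sort $\Ne(a)$ and parameters of sorts
$\Ne(A_1),\ldots,\Ne(A_n)$. A \emph{simple term} over $\Gamma$ is either a
proper tree in $T(\Gamma)$ or an expression $X[s]$, where
$s:T(\Delta_X)\to T(\Gamma)$ is an embedding. If $X$ has value $M$, then
$X[s]$ has value $Ms$.

A \emph{system} is a finite collection of well-sorted equations of the forms
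\[
a\doteq b,\qquad a\doteq\app(b_1,b_2),\qquad a\doteq\lam(y.\,b_1).
\]
Each equation has its own context $\Gamma$, and $a,b,b_1,b_2$ are simple
terms over $\Gamma$, except that in the last form $b_1$ is over
$\Gamma\cup\{y\}$ with $y\notin\Gamma$. Equations of the first form are
\emph{simple}. The others are \emph{node equations}, written uniformly as
$a\doteq c(b_1,\ldots,b_n)$. Such an equation holds if the value of $a$ has
root $c$ and its \emph{components} are the values of the $b_i$. The
components of a tree are its children, with $\open^y_0$ applied when $c$ is
a $\lam$. If $a$ is $X[s]$, we say that $X$ \emph{heads} the node equation.

A problem over injective patterns is turned into a system by naming its
subterms. For each subtree that contains an unknown but is not of the form
$X[s]$, we introduce an unknown $W$ whose parameters are the variables bound
above that subtree. We add a node equation $W[\id]\doteq c(b_1,\ldots,b_n)$
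relating it to its components. The original equations then become simple.

\begin{definition}
A system is \emph{cyclic} if all its equations are node equations headed by
unknowns, no unknown heads two equations, and every unknown in the system
occurs in some right-hand side.
\end{definition}

The empty system is cyclic. Draw an edge from $X$ to $Y$ if $Y$ occurs in
the right-hand side of the equation headed by $X$. In a cyclic system every
unknown has a predecessor, and so every unknown is reachable from a cycle.

Figure~\ref{fig:rules} gives rules for reaching a cyclic system. The rules
record \emph{definitions} $X:=a$ and $X:=c(b_1,\ldots,b_n)$ of the unknowns
that they remove. A definition $X:=a$ is also applied throughout the system.
It turns $X[s]$ into $ws$ if $a$ is the tree $w$, and into $H[ps]$ if $a$ is
$H[p]$. Both results are simple terms.

\begin{figure}[t]
\hrule\smallskip
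\begin{description}
\item[Solve.] Remove a simple equation, read in either direction, as
follows. Here $w,w'$ are trees and $H$ is a new unknown.
\begin{itemize}
\item $w\doteq w'$: fail unless $w=w'$.
\item $X[s]\doteq w$: fail unless $w$ is in the image of $s$, and otherwise
define $X:=s^-(w)$.
\item $X[s]\doteq Y[t]$ with $X\neq Y$: define $X:=H[p]$ and $Y:=H[q]$, with
$p,q$ from Lemma~\ref{lem:embed}(3).
\item $X[s]\doteq X[t]$: define $X:=H[p]$, where $p$ is the inclusion of
$\{z\mid zs=zt\}$ in $\Delta_X$.
\end{itemize}
\item[Split.] Given $w\doteq c(b_1,\ldots,b_n)$ with $w$ a tree, fail unless
$w$ has root $c$. Otherwise replace the equation by the simple equations
between the components of $w$ and the $b_i$.
\item[Choose.] Suppose that the other rules do not apply, that $X$ heads an
equation, and that $X$ either heads a second equation or occurs in no
right-hand side. Branch over the following alternatives.
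\begin{itemize}
\item Define $X:=z$ for a parameter $z$ of the sort of $X$, and apply
\textbf{Split} to the equations that $X$ headed.
\item If all equations headed by $X$ have the same constructor $c$, take new
unknowns $X_1,\ldots,X_n$ for the components of $X$. Replace each equation
$X[s]\doteq c(b_1,\ldots,b_n)$ by the equations $X_i[s]\doteq b_i$. When $c$
is a $\lam$, the unknown $X_1$ has one extra parameter, which $s$ sends to
the name bound in that equation. Finally, add
$X[\id]\doteq c(X_1[\id],\ldots,X_n[\id])$ if $X$ still occurs in the
system, and record it as the definition of $X$ otherwise.
\end{itemize}
\end{description}
\hrule
\caption{Rules for reducing a system to cyclic systems}
\label{fig:rules}
\end{figure}

In the running example we start from $X[f\,x]\doteq W[x]$ and
$W[x]\doteq\app(f,X[x])$, where an embedding is displayed by its values. The
rule \textbf{Solve} defines $X:=H[z]$ and $W:=H[f\,x]$, and leaves the
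cyclic system $H[f\,x]\doteq\app(f,H[x])$.

Let $C$ be a system reached with the list of definitions $D$. An unknown
that is neither defined in $D$ nor present in $C$ is \emph{free}. The pair
$(D,C)$ \emph{generates} the assignments obtained by solving $C$, giving
arbitrary values to the free unknowns, evaluating $D$ from last to first,
and restricting to the original unknowns.

\begin{theorem}\label{thm:reduce}
From a problem over injective patterns one can compute finitely many pairs
$(D,C)$, with $C$ cyclic, that together generate exactly its solutions.
\end{theorem}

\paragraph{\it Proof outline}
The rules preserve solutions by Lemma~\ref{lem:embed}. Each of them removes
a node equation, or removes a simple equation without adding a node
equation. A system to which none applies is cyclic. The details are in
Appendix~\ref{app:reduce}.

\section{Iterating Local Maps}
\label{sec:iterate}

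The solutions of \eqref{eq:example} arise from $z$ by iterating the
substitution $z\mapsto f\,z$. This suggests the following way of describing
infinite sets of values.

\begin{definition}
A \emph{progression} in $T(\Gamma)$ is a sequence
$(u\sigma^k\alpha)_{k\in\N}$, where $u\in T(V)$ for some context $V$, and
$\sigma:T(V)\to T(V)$ and $\alpha:T(V)\to T(\Gamma)$ are substitutions. It
is \emph{rooted} if it is constant or $u$ is not a name. A set of trees is
\emph{thin} if it consists of the members of finitely many progressions.
\end{definition}

Progressions and thin sets are always presented by the data
$u,\sigma,\alpha$. All members of a progression have the sort of $u$, and
they are proper exactly when $u$ is. Finite sets are thin.

In general, a passage around a cycle applies some embeddings and undoes
others. The resulting map may enlarge a tree at some leaves and shrink it at
others, so it need not be a substitution. It is, however, a local map. To
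see this, let $\Psi_1$ and $\Psi_2$ have exceptional sets $E_1$ and $E_2$.
Then $E_1\cup\Psi_1^{-1}(E_2)$ is an exceptional set for
$\Psi_2\circ\Psi_1$. Its members are proper. It is finite and computable,
because any $w$ is obtained from $\Psi_1(w)$ by replacing disjoint subtrees
with members of $E_1$.

The next lemma shows that iterating a local map produces nothing more than a
progression. The idea is to divide trees into those whose orbit eventually
meets the exceptional set and those whose orbit never does. A tree of the
second kind keeps its root forever and can serve as a fixed context. A tree
of the first kind can be treated as a name, and only finitely many such
names are needed.

\begin{lemma}\label{lem:orbit}
Let $\Psi:T(\Delta)\to T(\Delta)$ and $\Phi:T(\Delta)\to T(\Gamma)$ be local
maps, and let $u\in T(\Delta)$. Then $(\Phi(\Psi^k(u)))_{k\in\N}$ is a
progression, and a presentation of it can be computed.
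\end{lemma}

\begin{proof}
Let $E$ be the union of exceptional sets for $\Psi$ and $\Phi$. Call $u$ and
the trees $\Psi(e)$ with $e\in E$ the \emph{seeds}. Fix a number $n$, and
call a tree $d$ \emph{$n$-transient} if $\Psi^j(d)\in E$ for some $j\leq n$.
Such a tree is proper, and every name is $n$-transient. Let $G$ consist of
$E$, the $n$-transient subtrees of the seeds, and the iterates of these
subtrees up to their first visit to $E$. This set is finite, and
$\Psi(d)\in G$ for all $d\in G\setminus E$.

Let $V=\{x_d\mid d\in G\}$ be a context of new names. For a seed $w$, let
$\hat w\in T(V)$ be the result of replacing each maximal $n$-transient
subtree $d$ by $x_d$. Define
\[
x_d\,\alpha=d,\qquad
x_d\,\sigma=
\begin{cases}
\widehat{\Psi(d)}&\text{if }d\in E,\\
x_{\Psi(d)}&\text{otherwise.}
\end{cases}
\]
These are substitutions, with $\hat u\alpha=u$ and
$x\sigma\alpha=\Psi(x\alpha)$ for all $x\in V$. Let $S$ consist of $V$ and
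all subtrees of $\hat u$ and of the trees $x\sigma$. Consider the conditions
\[
(*_k)\qquad v\sigma^k\alpha\notin E\quad\text{for all }v\in S\setminus V.
\]

We first claim that if $(*_j)$ holds for all $j<k$, then
\begin{equation}\label{eq:orbit}
v\sigma^k\alpha=\Psi^k(v\alpha)\quad\text{for all }v\in S.
\end{equation}
This is trivial for $k=0$. To pass from $k$ to $k+1$ we use induction on
$v$. If $v$ is a name, then $v\sigma\in S$, and so
$v\sigma^{k+1}\alpha=\Psi^k(v\sigma\alpha)=\Psi^{k+1}(v\alpha)$. If
$v=c(v_1,\ldots,v_r)$, then \eqref{eq:orbit} and $(*_k)$ give
\[
\Psi^{k+1}(v\alpha)=\Psi(v\sigma^k\alpha)
=c\bigl(\Psi^{k+1}(v_1\alpha),\ldots,\Psi^{k+1}(v_r\alpha)\bigr),
\]
which is $v\sigma^{k+1}\alpha$ by the hypothesis on the $v_i$.

Next, all the conditions $(*_k)$ hold when $n$ is large enough. The seeds
have finitely many subtrees, so for large $n$ every such subtree whose orbit
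meets $E$ is $n$-transient. For $v\in S\setminus V$, the tree $v\alpha$ is a
subtree of a seed and is not $n$-transient. Its orbit therefore avoids $E$,
and $(*_k)$ follows from \eqref{eq:orbit} by induction on $k$.

For a given $n$ we can also decide whether all $(*_k)$ hold. The trees
$v\sigma^k$ have nondecreasing sizes and use finitely many symbols. They
thus either repeat or become larger than every member of $E$, and it
suffices to test them up to that point. We can consequently find a suitable
$n$ by trying $n=0,1,2,\ldots$ in turn.

With this $n$, put $x_d\,\alpha'=\Phi(d)$. We have
$\Phi(v\sigma^k\alpha)=v\sigma^k\alpha'$ for all $v\in S$, by induction on
$k$ and then on $v$. For a name this is the definition of $\alpha'$ if
$k=0$, and it is the hypothesis for $v\sigma$ and $k-1$ otherwise. For any
other $v$, condition $(*_k)$ lets $\Phi$ pass through the root. Together
with \eqref{eq:orbit}, this gives $\Phi(\Psi^k(u))=\hat u\sigma^k\alpha'$.
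\end{proof}

\begin{lemma}\label{lem:closure}
Every thin set has a computable presentation by rooted progressions. Thin
sets are effectively closed under taking images by local maps, under the
maps $\open^y_b$, and under taking the $i$-th children of the members with a
given root constructor.
\end{lemma}

\begin{proof}
Consider a progression in which $u$ is a name. Either some $u\sigma^j$ is
not a name, or a name repeats in the sequence $u,u\sigma,\ldots$. In the
first case we split off the first $j$ members as constant progressions. In
the second case there are only finitely many members.

For a local map $\Phi$, apply Lemma~\ref{lem:orbit} to the local maps
$w\mapsto w\sigma$ and $w\mapsto\Phi(w\alpha)$. The values of $\sigma$ and
$\alpha$ are proper, so $\open^y_b$ affects only indices in $u$. We may thus
replace $u$ by $\open^{y'}_b(u)$, where $y'$ is a new name with
$y'\sigma=y'$ and $y'\alpha=y$. Finally, all members of a rooted progression
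have the same root, and their $i$-th children form a progression.
\end{proof}

The last two constructions preserve the index $k$. Hence the $i$-th
components of the members of a rooted progression again form a progression,
indexed in the same way.

It remains to compare two progressions. We use Parikh's theorem
\cite{parikh} in the following form. Given a finite automaton with two
distinguished sets of transitions, the pairs of numbers of times that these
sets are used in an accepting run form an effectively semilinear set. Such
sets are definable in Presburger arithmetic, which is decidable \cite{gs}.

\begin{lemma}\label{lem:equal}
Given progressions $(w_k)$ and $(w'_l)$, one can compute a Presburger
formula that defines $\{(k,l)\mid w_k=w'_l\}$.
\end{lemma}

\begin{proof}
For $w_k=u\sigma^k\alpha$ we construct a finite automaton that reads
positions. Its states are the pairs $(1,v)$, where $v$ is a subtree of $u$
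or of some $x\sigma$, and the pairs $(2,v)$, where $v$ is a subtree of some
$x\alpha$. It starts in $(1,u)$. From $(e,c(v_1,\ldots,v_r))$ it may read
$i$ and move to $(e,v_i)$. From $(1,x)$, with $x\in V$, it may move silently
to $(1,x\sigma)$ or to $(2,x\alpha)$. The \emph{count} of a run is the
number of moves to states $(1,x\sigma)$ made in this silent way.

By construction, $w_k$ has the symbol $a$ at position $\pi$ if and only if
some run reading $\pi$ does one of two things. Either it has count at most
$k$ and ends in $(1,v)$, where $v$ is not a name and has root $a$. Or it has
count exactly $k$ and ends in $(2,v)$, where $v$ has root $a$.

Form the product with the automaton for $(w'_l)$, synchronizing the reading
moves. For each pair of end states, Parikh's theorem gives a formula for the
possible pairs of counts. Two trees differ exactly when they have different
symbols at a common position. Thus $w_k\neq w'_l$ is expressible in
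Presburger arithmetic, and so is its negation.
\end{proof}

\section{Solving Cyclic Systems}
\label{sec:solve}

We can now confine the values of the unknowns in a cyclic system to thin
sets. Consider the equation $H[f\,x]\doteq\app(f,H[x])$. It says that the
value of $H$ is determined by its second child, which is determined in the
same way by its own second child, and so on. This descent must end inside
the argument $f\,x$, where there are only finitely many possibilities. The
general proof follows the same plan. Binders add one complication, which
affects only a bounded number of steps.

\begin{lemma}\label{lem:cycle}
For every unknown $X$ of a cyclic system one can compute a thin set that
contains the value of $X$ in every solution.
\end{lemma}

\begin{proof}
Suppose first that $X$ lies on a cycle. Traversing the cycle backwards gives
unknowns $X=X_0,X_1,\ldots,X_m=X_0$ and equations
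\[
X_{n+1}[s_n]\doteq c_n(\ldots,X_n[t_n],\ldots).
\]
Here $X_n[t_n]$ is the $d_n$-th component, and $y_n$ is the bound name if
$c_n$ is a $\lam$. Extend this notation to all $n\in\N$ with period $m$.

Fix a solution, and let $M_n$ be the value of $X_n$. Let $\pi_n$ be the path
that starts at the root and passes through the constructors
$c_{n-1},\ldots,c_0$ in the directions $d_{n-1},\ldots,d_0$. Let $b_n$ be
the number of $\lam$-nodes among these constructors. If $M_n$ contains
$\pi_n$, write $Q_n$ for the subtree at its end. Thus $Q_0=M_0$. The heights
of the $M_n$ are bounded, so there is a least $N$ such that $M_{N+1}$ does
not contain $\pi_{N+1}$.

Let $n\leq N$. By the $n$-th equation, $M_{n+1}s_n$ has root $c_n$, and its
$d_n$-th component is $M_nt_n$, which contains $\pi_n$. Opening changes only
leaves, so $M_{n+1}s_n$ contains $\pi_{n+1}$. Call the subtree at the end of
this path $R_n$. Let $o_n$ be $\open^{y_n}_{b_n}$ if $c_n$ is a $\lam$, and
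the identity otherwise. Then $Q_nt_n=o_n(R_n)$, and hence
\begin{equation}\label{eq:descent}
Q_n=t_n^-(o_n(R_n))\quad(n\leq N),\qquad R_n=Q_{n+1}s_n\quad(n<N).
\end{equation}
The path $\pi_{N+1}$ is contained in $M_{N+1}s_N$ but not in $M_{N+1}$, so
it meets a name in $M_{N+1}$. It follows that $R_N$ is a subtree of some
$zs_N$. It therefore belongs to a finite set that can be read off from the
system.

Choose $B\geq1$ greater than every index that occurs in a value of
$s_0,\ldots,s_{m-1}$. No index in $R_N$ dangles by $B$ or more. The
operations in \eqref{eq:descent} create no dangling indices, so the same is
true of every $R_n$. If $n\geq mB$ and $c_n$ is a $\lam$, then $b_n\geq B$.
Thus $o_n(R_n)=R_n$ whenever $mB\leq n\leq N$. For $mB\leq n<N$ we obtain
\[
Q_n=\Psi_n(Q_{n+1}),\qquad\text{where }\Psi_n(w)=t_n^-(ws_n).
\]
Each $\Psi_n$ is local and depends only on $n$ modulo $m$. Put
$\Psi=\Psi_0\circ\cdots\circ\Psi_{m-1}$.

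If $N<mB$, then \eqref{eq:descent} leaves finitely many possibilities for
$M_0$, and we can list them. Otherwise write $N=mB+mk+r$ with $0\leq r<m$.
The tree $u=Q_{mB+mk}$ is determined by $r$ and $R_N$, so it lies in a
computable finite set. Moreover $Q_{mB}=\Psi^k(u)$. By
Lemma~\ref{lem:orbit}, $Q_{mB}$ lies in a computable thin set. The tree
$M_0$ is obtained from $Q_{mB}$ by the $mB$ fixed steps given in
\eqref{eq:descent}, so Lemma~\ref{lem:closure} yields a thin set for $M_0$.
None of these sets depends on the solution that we fixed.

Every other unknown is reachable from a cycle. Suppose that we have a thin
set for $X$ and that $X[s]\doteq c(\ldots,Y[t],\ldots)$ is an equation. The
value of $Y$ is obtained from that of $X$ by applying $s$, taking a
component, and applying $t^-$. Lemma~\ref{lem:closure} then gives a thin set
for $Y$.
\end{proof}

The sets just constructed may contain trees that belong to no solution. We
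remove these by checking the equations.

\begin{theorem}\label{thm:cyclic}
The set of solutions of a cyclic system with unknowns $Y_1,\ldots,Y_r$ is a
computable finite union of sets of the form
\[
\{(w^1_{k_1},\ldots,w^r_{k_r})\mid\varphi(k_1,\ldots,k_r)\},
\]
where each $(w^i_k)_k$ is a progression and $\varphi$ is a Presburger
formula.
\end{theorem}

\begin{proof}
Present the thin sets of Lemma~\ref{lem:cycle} by rooted progressions, and
discard the progressions whose members are improper or of the wrong sort.
There are finitely many ways to choose one remaining progression for each
unknown. Fix such a choice, and consider an equation
$Y_i[s]\doteq c(b_1,\ldots,b_n)$.

The values $w^i_ks$ of its left-hand side form a rooted progression. If
their common root is not $c$, the equation is false. Otherwise each
component forms a progression indexed by $k_i$. Each $b_j$ is a fixed tree
or has the form $Y_l[t]$, and in the latter case its values form a
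progression indexed by $k_l$. By Lemma~\ref{lem:equal}, the equation is
equivalent to a Presburger formula. Take $\varphi$ to be the conjunction of
these formulas.
\end{proof}

A \emph{scheme} consists of a list of definitions, progressions for some of
the undefined unknowns, and a Presburger formula that constrains their
indices. Its \emph{instances} are obtained by choosing indices that satisfy
the formula, choosing arbitrary values for the other undefined unknowns, and
evaluating the definitions. A scheme has an instance exactly when its
formula is satisfiable. Combining Theorems~\ref{thm:reduce}
and~\ref{thm:cyclic}, we arrive at our main result.

\begin{theorem}[Unification of injective patterns]\label{thm:main}
From a problem over injective patterns one can compute finitely many schemes
whose instances, restricted to the unknowns of the problem, are exactly its
solutions. In particular, unifiability is decidable for injective patterns,
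and hence for deterministic patterns, at all orders.
\end{theorem}

The schemes also describe a complete set of unifiers in the usual sense. To
obtain it, give each free unknown the value that consists of a new variable
applied to its parameters. Every other value is an instance of this one.

We finish this section by returning to proof search. The goals and clauses
of \hhf\ are given by
\[
G::=\top\mid A\mid D\supset G\mid\forall x.G,\qquad
D::=A\mid G\supset D\mid\forall x.D.
\]
As in \cite{sbn}, an atom $A$ has a constant at its head and no formulas
among its arguments. A variable is \emph{instantiable} if it is quantified
in a $D$-formula or is an unknown of the query. Call a program and query
\emph{injective} if every application of an instantiable variable $x$
satisfies (I1)--(I3), where the instantiable variables are read as unknowns
and all other variables bound outside the quantifier of $x$ are read as
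constants.

\begin{corollary}\label{cor:search}
Assume that the signature has a constant of each atomic type. Given an
injective program and query and a number $n$, it is decidable whether the
query has a derivation with at most $n$ backchaining steps.
\end{corollary}

The proof, in Appendix~\ref{app:search}, shows that the constraints
accumulated at any point of a search form a problem over injective patterns.
An interpreter can thus always decide whether they are consistent. The
hypothesis is a condition on each clause separately. It is also respected by
the translation of \cite{sbn}: apart from the applications already present
in the LF types, that translation applies instantiable variables only to
distinct bound variables.

\section{The Limits of the Result}
\label{sec:limits}

We now show that the problem is hard and that each of the three conditions
is needed. Two of the arguments use a variant of the equation by which
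Goldfarb \cite{goldfarb} encodes iteration. Throughout this section there is
one atomic type, $f$, $g$ and $h$ are constants, and the variables $x$, $y$
and $e$ are bound at the top of each equation.

\begin{lemma}\label{lem:list}
Let $t$, $w$ and $x_1\sigma,\ldots,x_n\sigma$ be first-order terms over the
variables $x_1,\ldots,x_n$, and suppose that no $x_i\sigma$ has head $g$.
Then the equation
\[
L\,(x_1\sigma)\ldots(x_n\sigma)\,(g\,t\,e)\ \doteq\
g\,w\,(L\,x_1\ldots x_n\,e)
\]
is solvable if and only if $w=t\sigma^k$ for some $k$.
\end{lemma}

\begin{proof}
Write the body of a value for $L$ as
$g\,a_{k-1}\,(\cdots(g\,a_0\,b)\cdots)$, where $k\geq0$ and $b$ does not
have head $g$. Put $a_k=w$, and extend $\sigma$ by $e\mapsto g\,t\,e$. The
equation says that $b\sigma=g\,a_0\,b$ and that $a_i\sigma=a_{i+1}$ for
$i<k$. The first condition holds exactly when $b=e$ and $a_0=t$. The others
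then say that $a_i=t\sigma^i$ for all $i\leq k$.
\end{proof}

\begin{theorem}\label{thm:limits}
Unifiability is NP-hard for a single second-order equation between
deterministic patterns. It is undecidable for each of the following classes.
\begin{enumerate}
\item Second-order problems that satisfy {\rm(I2)}, and whose argument lists
satisfy {\rm(I3)} under every solution.
\item Third-order problems that satisfy {\rm(I1)} and {\rm(I3)}.
\item Second-order problems that satisfy {\rm(I1)} and {\rm(I2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
For hardness we use the encoding of 3-SAT by residues due to Stockmeyer and
Meyer \cite{sm}. Let a number $k$ represent the assignment in which the
$j$-th propositional variable is true exactly when the $j$-th prime divides
$k$. The $i$-th clause then becomes a condition $k\bmod p_i\in R_i$, where
$p_i$ is a product of at most three of these primes and so has polynomial
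magnitude. Suppose that there are $r$ clauses. Take variables $x_{i,j}$ for
$0\leq j<p_i$, and put
\[
x_{i,j}\,\sigma=f\,x_{i,(j+1)\bmod p_i},\qquad t=h\,x_{1,0}\ldots x_{r,0}.
\]
In the equation of Lemma~\ref{lem:list}, let $w$ be a new unknown applied to
the variables $x_{i,j}$ with $j\in R_i$. Both sides are deterministic
patterns. The equation is solvable exactly when some $t\sigma^k$ contains
only these variables, that is, when the clauses are satisfiable.

(1) Represent numbers by unknowns $A$ subject to
$A\,(f\,x)\doteq f\,(A\,x)$, so that $A=\lambda z.\,f^a\,z$. The equations
$A\,x\doteq f\,x$ and $A\,(B\,x)\doteq C\,x$ express $a=1$ and $a+b=c$. By
Lemma~\ref{lem:list}, the equation
\[
L\,(f\,x)\,(A\,y)\,(g\,(h\,x\,y)\,e)\ \doteq\
g\,(h\,(B\,x)\,(C\,y))\,(L\,x\,y\,e)
\]
with a new unknown $L$ expresses that $b=k$ and $c=ak$ for some $k$. Once
the numerals are substituted, no argument can be built from the others. This
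reduces Hilbert's tenth problem over $\N$, which is undecidable \cite{mat},
to the stated class.

(2) Post's correspondence problem is undecidable for pairs of injective
morphisms $i\mapsto u_i$ and $i\mapsto v_i$, where $1\leq i\leq n$
\cite{ruohonen}. Regard the letters as bound unary function variables and
words as their compositions. For each $j$, consider the equation
\[
u_j\,(X\,u_1\ldots u_n)\ \doteq\ v_j\,(X\,v_1\ldots v_n).
\]
Applying a closed term to $u_1,\ldots,u_n$ replaces each maximal chain of
its parameters by a maximal chain of letters. The former can be recovered
from the latter, so (I3) holds, and likewise for the $v_i$. The chain at the
top of the body of any solution gives a correspondence beginning with $j$.
Conversely, such a correspondence gives a solution, whose body is a chain
ending in a constant. Thus the instance is positive exactly when one of the
$n$ equations is solvable.

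(3) Levy and Veanes \cite{lv} proved that second-order unification is
undecidable even when the arguments of the unknowns contain no unknowns. At
second order all arguments have atomic type, so they are neutral.
\end{proof}

\section{Conclusion and Future Work}

We have shown that invertibility suffices for deciding higher-order
unification, provided that arguments are neutral and free of unknowns. The
global restriction of Libal and Miller \cite{fcu} is needed for most general
unifiers but not for decidability. Without it, the unifiers of a problem
still have a finite description.

Descriptions with exponents have appeared before, in Farmer's algorithm for
monadic second-order unification \cite{farmer} and in Comon's work on terms
with integer exponents \cite{comon}. In both cases the object iterated is a
word or a context with one hole. Our progressions iterate a substitution,
which may copy and permute several variables. Levy \cite{levy} studied the
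role of cycles in separating decidable from undecidable second-order
problems. Context unification, shown decidable by Je\.z \cite{jez}, is
incomparable with our problem: it allows arbitrary arguments, but it
restricts solutions to those that use their parameter exactly once.

Several questions remain. We have not determined the exact complexity of the
problem, and our procedure was designed for ease of proof. Our results also
concern simply typed terms, which is what a translation into \hhf\ produces.
Using them directly in an LF interpreter would require assigning dependent
types to the unknowns that the rules introduce. Finally, reasoning about a
specification by cases requires considering all unifiers of a judgment with
a clause head. The schemes of Theorem~\ref{thm:main} supply these in finite
form, and it would be interesting to build a rule for case analysis on them.

\begin{thebibliography}{99}

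\bibitem{comon}
H.~Comon. On unification of terms with integer exponents.
\emph{Mathematical Systems Theory}, 28:67--88, 1995.

\bibitem{farmer}
W.~M. Farmer. A unification algorithm for second-order monadic terms.
\emph{Annals of Pure and Applied Logic}, 39:131--174, 1988.

\bibitem{gs}
S.~Ginsburg and E.~H. Spanier. Semigroups, Presburger formulas, and
languages. \emph{Pacific Journal of Mathematics}, 16:285--296, 1966.

\bibitem{goldfarb}
W.~D. Goldfarb. The undecidability of the second-order unification problem.
\emph{Theoretical Computer Science}, 13:225--230, 1981.

\bibitem{lf}
R.~Harper, F.~Honsell, and G.~Plotkin. A framework for defining logics.
\emph{Journal of the ACM}, 40(1):143--184, 1993.

\bibitem{huet}
G.~Huet. A unification algorithm for typed $\lambda$-calculus.
\emph{Theoretical Computer Science}, 1:27--57, 1975.

\bibitem{jez}
A.~Je\.z. Context unification is in PSPACE. In \emph{ICALP}, 2014.

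\bibitem{levy}
J.~Levy. Decidable and undecidable second-order unification problems. In
\emph{RTA}, 1998.

\bibitem{lv}
J.~Levy and M.~Veanes. On the undecidability of second-order unification.
\emph{Information and Computation}, 159:125--150, 2000.

\bibitem{fcu}
T.~Libal and D.~Miller. Functions-as-constructors higher-order unification:
extended pattern unification. \emph{Annals of Mathematics and Artificial
Intelligence}, 90:455--479, 2022.

\bibitem{mat}
Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{miller91}
D.~Miller. A logic programming language with lambda-abstraction, function
variables, and simple unification. \emph{Journal of Logic and Computation},
1(4):497--536, 1991.

\bibitem{miller92}
D.~Miller. Unification under a mixed prefix. \emph{Journal of Symbolic
Computation}, 14(4):321--358, 1992.

\bibitem{uniform}
D.~Miller, G.~Nadathur, F.~Pfenning, and A.~Scedrov. Uniform proofs as a
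foundation for logic programming. \emph{Annals of Pure and Applied Logic},
51:125--157, 1991.

\bibitem{nm}
J.~Niederhauser and A.~Middeldorp. Unification of deterministic higher-order
patterns (full version). arXiv:2601.14211, 2026.

\bibitem{parikh}
R.~Parikh. On context-free languages. \emph{Journal of the ACM},
13(4):570--581, 1966.

\bibitem{twelf}
F.~Pfenning and C.~Sch\"urmann. System description: Twelf, a meta-logical
framework for deductive systems. In \emph{CADE}, pages 202--206, 1999.

\bibitem{ruohonen}
K.~Ruohonen. Reversible machines and Post's correspondence problem for
biprefix morphisms. \emph{Elektronische Informationsverarbeitung und
Kybernetik}, 21(12):579--595, 1985.

\bibitem{sbn}
Z.~Snow, D.~Baelde, and G.~Nadathur. A meta-programming approach to
realizing dependently typed logic programming. In \emph{PPDP}, 2010.
arXiv:1005.4379.

\bibitem{sm}
L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time.
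In \emph{STOC}, pages 1--9, 1973.

\bibitem{va}
A.~Vezzosi and A.~Abel. A categorical perspective on pattern unification. In
\emph{UNIF}, 2014.

\bibitem{yht}
T.~Yokoyama, Z.~Hu, and M.~Takeichi. Deterministic higher-order patterns for
program transformation. In \emph{LOPSTR}, 2003.

\end{thebibliography}

\appendix
\section{Remaining Proofs}

\subsection{Reduction to cyclic systems (Theorem~\ref{thm:reduce})}
\label{app:reduce}

We first check that the rules produce systems. Composites of embeddings and
inclusions of contexts are embeddings. In \textbf{Choose}, an embedding into
$T(\Gamma)$ may be extended by sending a new parameter to a name
$y\notin\Gamma$. The result is an embedding by Lemma~\ref{lem:embed}(1),
since $y$ occurs in none of its other values.

Next we check that the branches of each rule together generate the same
assignments as the pair to which the rule is applied. The first case of
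\textbf{Solve} is immediate. The other three are parts (2), (3) and (4) of
Lemma~\ref{lem:embed}. The tree supplied there for $H$ is proper, because
its image under an embedding is proper. The rule \textbf{Split} restates the
meaning of a node equation.

For \textbf{Choose}, consider the value $M$ of $X$ in a solution. If $M$ is
a parameter, one of the branches of the first kind applies. Otherwise $Ms$
has the same root as $M$ for every $s$, so all equations headed by $X$ must
have this root $c$ as their constructor. Give $X_1,\ldots,X_n$ the
components of $M$ as values. The components of $Ms$ are then the values of
the $X_i[s]$. This is clear for $\app$. For $M=\lam(w)$, with extra
parameter $y_0$ and bound name $y$, it is the identity
\[
\open^y_0(ws)=\bigl(\open^{y_0}_0(w)\bigr)\,(s,\ y_0\mapsto y),
\]
which holds because the values of $s$ are proper. Conversely, the added
equation or definition forces $M$ to have root $c$ and the values of the
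$X_i$ as components. The same identities then recover the replaced
equations.

For termination, order systems lexicographically by the number of node
equations and then the number of simple equations. \textbf{Solve} keeps the
first number and lowers the second. \textbf{Split} lowers the first, and so
does the first alternative of \textbf{Choose}. The second alternative
removes all equations headed by $X$. It adds one only if $X$ still occurs,
in which case $X$ occurred in a right-hand side and so headed at least two.
Thus it also lowers the first number. Branching is finite, so we obtain
finitely many final pairs.

Suppose, finally, that no rule applies. Then there are no simple equations,
and every node equation is headed by an unknown. Each head heads only one
equation and occurs in a right-hand side. Any other unknown of the system
can occur only in a right-hand side. The system is therefore cyclic. \qed

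\subsection{Bounded proof search (Corollary~\ref{cor:search})}
\label{app:search}

Construct derivations with a new unknown in place of each term that
instantiates a clause variable. A goal determines the rules applied to it
until it becomes atomic, and there are finitely many clauses to choose from
at each backchaining step. There are thus finitely many candidate
derivations with at most $n$ such steps. A candidate can be completed
exactly when the equations between its atomic goals and clause heads have a
solution in which each unknown uses only the eigenvariables available where
it was introduced.

We remove this side condition by raising \cite{miller92}. An unknown $X$
introduced in the presence of eigenvariables $y_1,\ldots,y_m$ is replaced by
$X'\,y_1\ldots y_m$, and all eigenvariables are abstracted at the top of
each equation. An occurrence of $X$ becomes
$X'\,y_1\ldots y_m\,t_1\ldots t_r$, which satisfies (I1) and (I2). A
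variable of $t_i$ that was bound outside the quantifier of $X$ is now one of
the $y_j$. The variables bound inside that quantifier remain distinct from
each other and from the $y_j$. Condition (I3) for the raised occurrence is
therefore condition (I3) for $t_1,\ldots,t_r$ with the $y_j$ read as
constants, which is our hypothesis.

Theorem~\ref{thm:main} decides the resulting problem. If a solution uses a
constant outside the signature, we replace that constant by a constant
function whose value is in the signature. This preserves all the
equations. \qed

\end{document}
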